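\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}

\begin{document}

\title[Nonexistence without regularity theory]{Nonexistence for critical and supercritical nonlocal equations without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Ros-Oton and Serra on nonexistence of bounded solutions to $Lu=f(x,u)$ in star-shaped domains, where
\[Lu(x)={\rm PV}\int_{\R^n}\bigl(u(x)-u(x+y)\bigr)K(y)\,dy\]
and $f$ is critical or supercritical. We compare the energy of a solution with that of its dilations, and absorb the Taylor remainder of the nonlinearity in the quadratic form of $L$. No barriers and no interior or boundary estimates are used. As a result, the convexity of the domain and the ellipticity conditions needed to treat all bounded solutions are replaced by the single condition $K\notin L^1(\R^n)$.
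\end{abstract}

\maketitle

\section{Introduction and results}

This note concerns the Dirichlet problem
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}Lu&=&f(x,u)&\textrm{in }\Omega\\
u&=&0&\textrm{in }\R^n\setminus\Omega,\end{array}\right.
\end{equation}
in a bounded domain $\Omega$ which is star-shaped with respect to the origin, that is, $t\Omega\subset\Omega$ for $0<t\leq1$. The operator is
\begin{equation}\label{L}
Lu(x)={\rm PV}\int_{\R^n}\bigl(u(x)-u(x+y)\bigr)K(y)\,dy,
\end{equation}
and its kernel satisfies
\begin{equation}\label{K}
0\leq K\in C^1(\R^n\setminus\{0\}),\qquad K(y)=K(-y),\qquad \int_{\R^n}\frac{|y|^2}{1+|y|^2}K(y)\,dy<\infty.
\end{equation}
Its order is at most $\sigma$, in the sense that
\begin{equation}\label{mono}
g(y):=K(y)|y|^{n+\sigma}\quad\textrm{is nondecreasing along rays from the origin.}
\end{equation}

For local operators, nonexistence in star-shaped domains goes back to the identities of Pohozaev \cite{P} and Pucci--Serrin \cite{PS}. For the fractional Laplacian it is due to Fall--Weth \cite{FW} for positive solutions, and to Ros-Oton--Serra \cite{RS-Poh} for solutions of any sign. The class of operators above was treated by Ros-Oton and Serra in \cite{RS}. Later, Correa and de Pablo \cite{CP} adapted the dilation argument of these authors to kernels of order near zero. Our purpose is to simplify the proof of the main theorem of \cite{RS}.

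Given $f\in C^{0,1}_{\rm loc}(\overline\Omega\times\R)$, set $F(x,t)=\int_0^tf(x,\tau)\,d\tau$. We consider the supercriticality condition
\begin{equation}\label{super}
\frac{n-\sigma}{2}\,tf(x,t)>nF(x,t)+x\cdot F_x(x,t)\quad\textrm{for all }x\in\Omega,\ t\neq0,
\end{equation}
and its nonstrict version
\begin{equation}\label{crit}
\frac{n-\sigma}{2}\,tf(x,t)\geq nF(x,t)+x\cdot F_x(x,t)\quad\textrm{for all }x\in\Omega,\ t\in\R.
\end{equation}
The bilinear form and the energy of \eqref{pb} are
\begin{gather}
(u,w)=\frac12\int_{\R^n}\int_{\R^n}\bigl(u(x)-u(x+y)\bigr)\bigl(w(x)-w(x+y)\bigr)K(y)\,dx\,dy,\label{form}\\
\mathcal E(u)=\frac12(u,u)-\int_\Omega F(x,u)\,dx.\notag
\end{gather}
(The factor $\frac12$ in \eqref{form} is omitted in \cite{RS}, which amounts to replacing $K$ by $2K$.) Call $\varphi\in L^\infty(\R^n)$ \emph{admissible} if $\varphi=0$ outside $\Omega$ and $(\varphi,\varphi)<\infty$. A \emph{bounded solution} of \eqref{pb} is an admissible $u$ such that
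\begin{equation}\label{weak}
(u,\varphi)=\int_\Omega f(x,u)\varphi\,dx\quad\textrm{for all admissible }\varphi.
\end{equation}

\begin{thm}\label{th1}
Let $K$ satisfy \eqref{K} and \eqref{mono} with $\sigma\in(0,2)$. Let $\Omega$ be a bounded star-shaped domain, $f\in C^{0,1}_{\rm loc}(\overline\Omega\times\R)$, and $u$ a bounded solution of \eqref{pb}--\eqref{L}.
\begin{itemize}
\item[(a)] If \eqref{super} holds and $u\in W^{1,r}(\R^n)$ for some $r>1$, then $u\equiv0$.
\item[(b)] If \eqref{crit} holds, $g$ is nonconstant along some ray from the origin, and $u\in W^{1,r}(\R^n)$ for some $r>1$, then $u\equiv0$.
\item[(c)] If $K\notin L^1(\R^n)$, the hypothesis $u\in W^{1,r}(\R^n)$ can be dropped from {\rm(a)} and {\rm(b)}. This is the case whenever $K\not\equiv0$ and, for some $\epsilon>0$,
\begin{equation}\label{eps}
K(y)|y|^{n+\epsilon}\quad\textrm{is nonincreasing along rays from the origin.}
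\end{equation}
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.1]{RS}. There one assumes in addition that $|\nabla K|\leq CK/|y|$ and, in part (c), that $\Omega$ is convex, that \eqref{eps} holds, and that $\max_{\partial B_\rho}K\leq C\min_{\partial B_\rho}K$ for $\rho<1$. The conclusion $u\in W^{1,r}$ in part (c) of that theorem also follows, since $u\equiv0$. The regularity estimate for arbitrary $f$ in \cite[Proposition 1.2]{RS} is a separate result, which we neither use nor reprove.

Our statement makes explicit two conventions that are tacit in \cite{RS}. The Sobolev hypothesis, written there as $u\in W^{1,r}(\Omega)$, includes the zero boundary values, which are used in the integration by parts \cite[(4.3)]{RS}. Also, the kernel in (c) is not identically zero. The theorem is false if either convention is dropped; see Section~\ref{examples}. By (c), the first one matters only for integrable kernels.

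The same proof covers the operators
\begin{equation}\label{L2}
Lu(x)=-\sum_{i,j}a_{ij}\partial_{ij}u+{\rm PV}\int_{\R^n}\bigl(u(x)-u(x+y)\bigr)K(y)\,dy,
\end{equation}
where $A=(a_{ij})$ is constant, symmetric and positive definite. In this case admissible functions are required to lie in $H^1(\R^n)$, and $\int A\nabla u\cdot\nabla w$ is added to \eqref{form}.

\begin{thm}\label{th2}
Let $L$ be given by \eqref{L2}, where $K\not\equiv0$ satisfies \eqref{K}, and let $\Omega$ and $f$ be as in Theorem \ref{th1}. If \eqref{mono} and \eqref{crit} hold with $\sigma=2$, then every bounded solution of \eqref{pb} vanishes identically.
\end{thm}

This is \cite[Theorem 1.3]{RS}, whose proof also takes $K\not\equiv0$. Both theorems come from the following Pohozaev inequality, in which
\[D(y)=\frac12\int_{\R^n}\bigl(u(x)-u(x+y)\bigr)^2dx.\]

\begin{prop}\label{poh}
Let $K$, $\Omega$, $f$, and $u$ be as in Theorem \ref{th1}, and suppose that
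\begin{equation}\label{alt}
K\notin L^1(\R^n)\qquad\textrm{or}\qquad u\in W^{1,r}(\R^n)\ \textrm{ for some }r>1.
\end{equation}
Then
\begin{equation}\label{ineq}
\frac12\int_{\R^n}D(y)\,\frac{y\cdot\nabla g(y)}{|y|^{n+\sigma}}\,dy\leq\int_\Omega\Bigl\{nF(x,u)+x\cdot F_x(x,u)-\frac{n-\sigma}{2}\,uf(x,u)\Bigr\}dx.
\end{equation}
\end{prop}

Let us compare the proof with earlier ones. From \cite{RS-Poh,RS} we take the test function $u_\lambda(x)=u(\lambda x)$, and from \cite{RS} the use of Fatou's lemma in the critical case. In \cite{RS}, $u_\lambda$ is differentiated with respect to $\lambda$, which requires a gradient of $u$. In part (c) this gradient is obtained from a barrier, the H\"older estimates of Silvestre \cite{S}, an iteration on incremental quotients, and a rescaling near the boundary.

Following the energy along dilations is a classical idea of Derrick \cite{D}. For nonlocal equations, the expansion of $\mathcal E(u_\lambda)-\mathcal E(u)$ used below appears in the recent work of Ortega \cite{O} on the fractional $p$-Laplacian in $C^2$ domains. There the Taylor remainder of $F$ is shown to be negligible by means of regularity estimates. Likewise, Sen \cite{Sen} uses the bound $\|u_\lambda-u\|_{L^2}^2=o(\lambda-1)$ in place of $\nabla u$ for the logarithmic Laplacian in $C^{1,1}$ domains. Both papers obtain identities with an explicit boundary term, which we do not seek.

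The simplification here is that, for an inequality, the remainder of $F$ need not be shown to be small. It is enough to dominate it by the remainder of the quadratic form, which has the good sign. This is Lemma \ref{key}, which does not use the equation and replaces all of \cite[Section 6]{RS}. The truncation of a nonintegrable kernel in its proof is borrowed from the compactness theorem of Jarohs and Weth \cite{JW}. No result from any of these papers is needed.

Section \ref{examples} contains examples and Section \ref{sketch} outlines the argument. The complete proofs are in Sections \ref{sec-prop} and \ref{sec-thm}.

\section{Examples}\label{examples}

In this list we take $n>\sigma$.

\begin{itemize}
\item[(i)] Let $K(y)=a(y/|y|)|y|^{-n-\sigma}$, with $a\in C^1(S^{n-1})$ even, nonnegative, and not identically zero. For $f=|u|^{q-1}u$ and $q>\frac{n+\sigma}{n-\sigma}$, there is no nontrivial bounded solution in any bounded star-shaped domain. The function $a$ may vanish on an open set.

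\item[(ii)] The kernel $K(y)=|y|^{-n}(1+|y|)^{-\sigma}$ satisfies \eqref{eps} for no $\epsilon>0$. However, it is not integrable and $g$ is strictly increasing along rays. Thus the conclusion of (i) holds for all $q\geq\frac{n+\sigma}{n-\sigma}$.

\item[(iii)] Condition \eqref{alt} cannot be removed. The integrable kernel $K(y)=(1+|y|^2)^{-(n+\sigma)/2}$ satisfies \eqref{K}, \eqref{mono}, and $|\nabla K|\leq CK/|y|$. Let $\Omega=B_1$ and $u=\chi_{B_1}$. In $B_1$ we have
\[Lu(x)=\kappa(x):=\int_{\R^n\setminus B_1}K(z-x)\,dz,\]
and $\kappa$ is smooth and positive in $\overline{B_1}$. Hence $u$ solves \eqref{pb} with $f(x,t)=\kappa(x)|t|^{q-1}t$. Condition \eqref{super} reads $\frac{n-\sigma}{2}\kappa>\frac{1}{q+1}(n\kappa+x\cdot\nabla\kappa)$, and holds for large $q$. Here $u|_\Omega$ is smooth, but $u\notin W^{1,r}(\R^n)$.

\item[(iv)] The kernel $K\equiv0$ satisfies \eqref{eps} and must be excluded from (c). Indeed, $\chi_\Omega$ is then a solution for $f(t)=|t|^{q-1}t-t$, which satisfies \eqref{super} when $q\geq\frac{n+\sigma}{n-\sigma}$.
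\end{itemize}

\section{Sketch of the proof}\label{sketch}

Let $\lambda>1$ and $v=u_\lambda-u$. Since $u$ is a critical point of $\mathcal E$, the expansion of $\mathcal E(u+v)$ has no linear term. Thus
\[\mathcal E(u_\lambda)-\mathcal E(u)\geq\frac12(v,v)-\frac M2\int_{\R^n}v^2,\]
where $M$ is a Lipschitz constant of $f$. A nonintegrable kernel lies above a $C^1$ kernel $J$ of mass exactly $M$. The quadratic form of $J$ equals $M\int v^2$ minus a convolution term, and this term is $o(\lambda-1)$ because the dilation can be moved from $u$ onto $J$. So, to first order, the energy does not decrease when $u$ is replaced by $u_\lambda$. After a change of variables in $\mathcal E(u_\lambda)$, this is the Pohozaev inequality.

\section{Proof of Proposition \ref{poh}}\label{sec-prop}

Throughout this section $u_\lambda(x)=u(\lambda x)$ and $v=u_\lambda-u$, and limits are taken as $\lambda\downarrow1$.

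\begin{lem}\label{key}
Let $K$ satisfy \eqref{K}, let $u\in L^\infty(\R^n)$ have bounded support, and assume \eqref{alt}. Then, for each fixed $M>0$,
\[M\int_{\R^n}v^2\,dx\leq(v,v)+o(\lambda-1).\]
\end{lem}

\begin{proof}
Suppose that $K\notin L^1(\R^n)$. Then there is $\eta\in C^\infty_c(\R^n\setminus\{0\})$, with $0\leq\eta\leq1$, such that $J=\eta K$ has integral $M$. Using $K\geq J$ and expanding the square,
\begin{align*}
(v,v)&\geq\frac12\int_{\R^n}\int_{\R^n}\bigl(v(x)-v(z)\bigr)^2J(z-x)\,dz\,dx\\
&=M\int_{\R^n}v^2\,dx-\int_{\R^n}v(x)\left(\int_{\R^n}v(z)J(z-x)\,dz\right)dx.
\end{align*}
Since $J$ is bounded and Lipschitz, and $u$ is bounded with bounded support,
\[\int_{\R^n}v(z)J(z-x)\,dz=\int_{\R^n}u(z)\bigl\{\lambda^{-n}J(z/\lambda-x)-J(z-x)\bigr\}dz=O(\lambda-1)\]
uniformly in $x$. Moreover $\|v\|_{L^1}\to0$, by the continuity of dilations in $L^1$. This gives the claim.

Suppose now that $u\in W^{1,r}(\R^n)$. As the support is bounded, we may take $1<r\leq2$. The formula $v(x)=\int_1^\lambda x\cdot\nabla u(tx)\,dt$ and Minkowski's inequality give $\|v\|_{L^r}\leq(\lambda-1)\|x\cdot\nabla u\|_{L^r}$, first for smooth $u$ and then in general by mollification. Hence
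\[\int_{\R^n}v^2\,dx\leq\bigl(2\|u\|_{L^\infty}\bigr)^{2-r}\|v\|_{L^r}^r=O\bigl((\lambda-1)^r\bigr)=o(\lambda-1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{poh}]
The change of variables $(x,y)\mapsto(x/\lambda,y/\lambda)$ gives
\begin{equation}\label{scale}
(u_\lambda,u_\lambda)=\lambda^{\sigma-n}\bigl\{(u,u)-R_\lambda\bigr\},\qquad R_\lambda:=\int_{\R^n}D(y)\,\frac{g(y)-g(y/\lambda)}{|y|^{n+\sigma}}\,dy.
\end{equation}
By \eqref{mono}, the integrand of $R_\lambda$ is nonnegative, so $(u_\lambda,u_\lambda)<\infty$. Since $\Omega$ is star-shaped, $u_\lambda$ vanishes outside $\Omega$. Thus $u_\lambda$ and $v$ are admissible. Changing variables also in the potential term, and using $F(x,0)=0$, we obtain
\begin{equation}\label{energy}
\mathcal E(u_\lambda)=\Phi(\lambda)-\frac{\lambda^{\sigma-n}}{2}R_\lambda,\qquad
\Phi(\lambda):=\frac{\lambda^{\sigma-n}}{2}(u,u)-\lambda^{-n}\int_\Omega F\bigl(x/\lambda,u(x)\bigr)dx.
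\end{equation}

Let $M>0$ be a Lipschitz constant of $f$ in $\overline\Omega\times[-\|u\|_{L^\infty},\|u\|_{L^\infty}]$. By \eqref{weak} with $\varphi=v$, Taylor's formula, and Lemma \ref{key},
\begin{align*}
\mathcal E(u_\lambda)-\mathcal E(u)&=\frac12(v,v)-\int_\Omega\bigl\{F(x,u+v)-F(x,u)-f(x,u)v\bigr\}dx\\
&\geq\frac12(v,v)-\frac M2\int_\Omega v^2\,dx\geq-o(\lambda-1).
\end{align*}
In view of \eqref{energy}, this says that
\[\frac{\lambda^{\sigma-n}}{2}\,\frac{R_\lambda}{\lambda-1}\leq\frac{\Phi(\lambda)-\Phi(1)}{\lambda-1}+o(1).\]
By Fatou's lemma, the lower limit of the left-hand side is at least the left-hand side of \eqref{ineq}. Since $F$ is Lipschitz in $x$, dominated convergence shows that the right-hand side tends to
\[-\frac{n-\sigma}{2}(u,u)+\int_\Omega\bigl\{nF(x,u)+x\cdot F_x(x,u)\bigr\}dx.\]
Finally $(u,u)=\int_\Omega uf(x,u)\,dx$ by \eqref{weak}, and \eqref{ineq} follows.
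\end{proof}

\begin{rem}
Conditions \eqref{super} and \eqref{crit} presuppose that $F_x$ exists, but the proofs use them only for $x$ outside a null set. No hypothesis beyond $f\in C^{0,1}_{\rm loc}$ is involved. Indeed, by Rademacher's theorem, for a.e.\ $x$ the function $F(\cdot,t)$ is differentiable at $x$ for all rational $t$. This extends to all real $t$, because $F(\cdot,t)-F(\cdot,t')$ has Lipschitz constant $O(|t-t'|)$ for bounded $t,t'$.
\end{rem}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec-thm}

\begin{proof}[Proof of Theorem \ref{th1}]
We prove (a) and (b) under the assumption \eqref{alt}, which gives the first assertion of (c) at the same time. By \eqref{mono} we have $y\cdot\nabla g\geq0$, so the left-hand side of \eqref{ineq} is nonnegative.

(a) The integrand on the right of \eqref{ineq} is zero where $u=0$, and negative elsewhere by \eqref{super}. Hence $u\equiv0$.

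(b) By \eqref{crit}, the left-hand side of \eqref{ineq} is zero. The continuous function $y\cdot\nabla g$ is positive at some point, and therefore in a ball. Thus $D(y)=0$ for some $y\neq0$, which means that $u$ is periodic with period $y$. Since $u$ has bounded support, $u\equiv0$.

(c) It remains to check that a kernel $K\not\equiv0$ satisfying \eqref{eps} is not integrable. Choose $\rho>0$ with $\int_{S^{n-1}}K(\rho\theta)\,d\theta>0$. For $t<\rho$ we have $K(t\theta)\geq(\rho/t)^{n+\epsilon}K(\rho\theta)$, and so $\int_{B_\rho}K\geq c\int_0^\rho t^{-1-\epsilon}dt=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We have $\int A\nabla u_\lambda\cdot\nabla u_\lambda=\lambda^{2-n}\int A\nabla u\cdot\nabla u$, so \eqref{scale} holds for the new bilinear form with $\sigma=2$ and the same $R_\lambda$. Lemma \ref{key} applies because $u\in H^1(\R^n)$. Hence the proof of Proposition \ref{poh} gives \eqref{ineq} with $\sigma=2$.

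If $g$ were constant along every ray, then $K\not\equiv0$ would be homogeneous of degree $-n-2$. This would give $\int_{B_1}|y|^2K=\infty$, contradicting \eqref{K}. We conclude as in part (b) above.
\end{proof}

\end{document}
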